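\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}

\title[Grow-up in the intermediate range]{Grow-up and convergence for the Fujita equation in the intermediate range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
[Pol\'a\v cik--Yanagida, \emph{Math.\ Ann.}\ 2014] found global unbounded solutions of $u_t=\Delta u+u^p$ in $\R^N$ for $p$ between the Sobolev and Joseph--Lundgren exponents. Those solutions return arbitrarily close to zero. It remained open whether, in this range, a positive solution can tend to infinity in the supremum norm, or converge to a positive stationary solution without being stationary. We show that both occur. In fact, let $a(t)$ be any positive function such that $ta'/a$ is bounded and $a$ exceeds the self-similar rate by a power of $t$. Then there is a positive radially decreasing solution with $\|u(\cdot,t)\|_\infty/a(t)\to1$. The main difficulty is that the stationary solutions have infinite Morse index. We overcome it with a Carleman estimate, whose key step is a normalization argument. We also prove that every global radially nonincreasing solution whose maximum stays away from zero is a strong threshold solution.
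\end{abstract}
\maketitle

\section{Introduction}

Consider the Cauchy problem
\begin{equation}\label{eq:F}
 u_t=\Delta u+u^p,\quad x\in\R^N,\ t>0,\qquad u(x,0)=u_0(x)\ge0,
\end{equation}
where $N\ge3$ and $u_0$ is bounded and continuous. A basic problem, going back to Fujita \cite{Fu}, is to determine the possible behaviors of global solutions as $t\to\infty$; see \cite{QS}. A global solution \emph{grows up} if $\|u(\cdot,t)\|_\infty\to\infty$. Whether this can happen depends on the position of $p$ relative to
\[
 p_S=\frac{N+2}{N-2},\qquad
 p_{JL}=\begin{cases}\infty,&N\le10,\\[1mm]
 1+4\dfrac{N-4+2\sqrt{N-1}}{(N-2)(N-10)},&N\ge11.\end{cases}
\]

For $p<p_S$, all global solutions tend to zero, by the Liouville theorem of Quittner \cite{Q21}. For $p=p_S$, Fila and King \cite{FK} predicted grow-up in dimensions three and four. Such solutions were constructed by del Pino, Musso and Wei \cite{DMW} and by Wei, Zhang and Zhou \cite{WZZ}; see also \cite{HTZ} for dimension six.

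For $p>p_S$, put
\[
 m=\frac2{p-1},\qquad L^{p-1}=m(N-2-m).
\]
The equation has the singular stationary solution $u_*=L|x|^{-m}$ and positive radial stationary solutions $U_\alpha$ with $U_\alpha(0)=\alpha$. When $p\ge p_{JL}$, the $U_\alpha$ are ordered, and Gui, Ni and Wang \cite{GNW} proved that they are stable in suitable weighted norms. Pol\'a\v cik and Yanagida \cite{PY03} used this structure to obtain solutions that grow up or oscillate along the family. Grow-up rates were found in \cite{FWY,Mi} and later works.

In this paper, we treat the intermediate range
\begin{equation}\label{eq:range}
 p_S<p<p_{JL},
\end{equation}
which contains all supercritical exponents if $N\le10$. Here each $U_\alpha$ intersects $u_*$ infinitely often and has infinite Morse index. Any other solution lying above $U_\alpha$ blows up, and any other solution lying below it tends to zero \cite{GNW}. Souplet \cite{So} showed that global solutions tend to zero if $u_0+|x||\nabla u_0|=o(|x|^{-m})$. The first global unbounded solutions in this range are due to Pol\'a\v cik and Yanagida \cite{PY14}. They satisfy
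\[
 \liminf_{t\to\infty}\|u(\cdot,t)\|_\infty=0,\qquad
 \limsup_{t\to\infty}\|u(\cdot,t)\|_\infty=\infty.
\]

Quittner \cite{Q17} studied the borderline between global existence and blow-up for data in
\[
 X=\{u_0\in C(\R^N):\ u_0\ge0\text{ is radial and nonincreasing in }r=|x|\}.
\]
In his terminology, a global solution is a \emph{strong threshold solution} if every solution with data $\tilde u_0\ge u_0$, $\tilde u_0\not\equiv u_0$, blows up in finite time. It is a \emph{weak threshold solution} if this fails, although blow-up occurs for the data $cu_0$ with every $c>1$. In \cite[Table~1]{Q17}, two behaviors are left open in the range \eqref{eq:range}, for weak and strong threshold solutions alike: grow-up, and convergence of a nonstationary solution to a positive stationary one. To our knowledge, no example of either has been given. We answer both questions.

Our existence result allows the maximum of the solution to be prescribed, subject to the following conditions.

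\begin{assumption}\label{ass}
The function $a:[1,\infty)\to(0,\infty)$ is locally Lipschitz, and:
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $ta'(t)/a(t)$ is essentially bounded;
\item $a(t)\ge c\,t^{\kappa_0}$ for some $c>0$ and $\kappa_0>-1/(p-1)$.
\end{enumerate}
\end{assumption}

We write $U_0=0$ and $U_\infty=u_*$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}. For every $a$ satisfying Assumption~\ref{ass}, there is a positive $u_0\in X$ such that the solution of \eqref{eq:F} is global and
\begin{equation}\label{eq:main}
 \lim_{t\to\infty}\ \sup_{x\in\R^N}\Bigl|\frac{u(x,t)}{U_{a(t)}(|x|)}-1\Bigr|=0.
\end{equation}
In particular, $\|u(\cdot,t)\|_\infty/a(t)\to1$. Each of the following behaviors occurs for some $u_0\in X$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{Grow-up.} For any given $\kappa>0$, $t^{-\kappa}\|u(\cdot,t)\|_\infty\to1$, and $u(\cdot,t)\to u_*$ locally uniformly in $\R^N\setminus\{0\}$.
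\item \textup{Convergence.} For any given $\alpha\in(0,\infty)$, $u$ is not stationary and $u(\cdot,t)\to U_\alpha$ uniformly in $\R^N$.
\item \textup{Oscillation.} For any given $0\le\alpha_-<\alpha_+\le\infty$, the $\omega$-limit set of $u$ in $C_{\rm loc}(\R^N\setminus\{0\})$ is $\{U_\alpha:\alpha_-\le\alpha\le\alpha_+\}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:strong}
Assume \eqref{eq:range}. Every global solution with $u_0\in X$ and $\liminf_{t\to\infty}\|u(\cdot,t)\|_\infty>0$ is a strong threshold solution.
\end{theorem}

Thus, in the class $X$, both open behaviors occur for strong threshold solutions, and neither occurs for weak ones. Theorem~\ref{thm:main} also gives slow grow-up, such as $a(t)=\log(1+t)$, and every algebraic decay rate slower than $t^{-1/(p-1)}$. We do not decide whether grow-up faster than every power of $t$ is possible.

Let us describe the method. One step resembles an argument of Zhou \cite{Zh}, who excluded convergence to the ignition temperature in a combustion problem. He divides the difference between the solution and that stationary state by its size and passes to a limit equation. The limit becomes positive, and the zero number then gives a contradiction. Here we examine the difference $u-u_*$. If $u$ follows $U_{a(t)}$, the normalized difference at distance $\sqrt t$ from the origin should solve
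\begin{equation}\label{eq:limit}
 \eta_t=\Delta\eta+pL^{p-1}|x|^{-2}\eta.
\end{equation}
Under \eqref{eq:range}, the potential exceeds the Hardy constant, and the relevant solutions of \eqref{eq:limit} change sign infinitely often. The obstruction found in \cite{Zh} is therefore absent, and we use the limit equation to build solutions instead of excluding them.

We first replace $a$ by an asymptotically equal function that is entire in $\log t$. We then prescribe $u(0,t)$ and solve outward in $r$. This yields an approximate solution whose error is smaller than any given negative power of $t+r^2$.

It remains to correct the error in the presence of infinitely many unstable directions. As the initial data are free, it suffices to prove a Carleman estimate for the adjoint of the linearized operator. The obstacle is the time derivative of the potential, which is large near the origin. We control it by a second normalization, in Lemma~\ref{lem:trace}: a sequence violating the required bound converges to a square integrable solution of a Bessel equation, and this solution must vanish.

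For Theorem~\ref{thm:strong}, a rescaling argument and an energy identity show that $u$ is close to $u_*$ on average over large scales. The instability of $u_*$ then forces every larger solution to blow up.

Several of the tools have a long history. Our Carleman estimate is of the type used for backward uniqueness by Agmon and Nirenberg \cite{AN}. Solving the heat equation from its trace at a point is familiar in control theory \cite{MRR}. Correcting an approximate solution of high order is the strategy of Krieger, Schlag and Tataru \cite{KST}, among others. The energy identity is a relative of the monotonicity formula of Giga and Kohn \cite{GK}.

Section~\ref{sec:pre} fixes the variables and regularizes $a$. Section~\ref{sec:stat} contains two lemmas on the stationary solutions. Approximate solutions are built in Section~\ref{sec:app} and corrected in Section~\ref{sec:exact}. Theorem~\ref{thm:strong} is proved in Section~\ref{sec:weak}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

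\section{Preliminaries}\label{sec:pre}

We assume \eqref{eq:range} from now on. Then
\[
 \nu:=\frac{N-2}2-m>0,\qquad \omega^2:=pL^{p-1}-\frac{(N-2)^2}4>0,
\]
and we take $\omega>0$. For a radial function $u$, put $s=\log r$ and $y=r^mu$. A computation gives $u_t-\Delta u-u^p=-r^{-m-2}\cN(y)$, where
\begin{equation}\label{eq:N}
 \cN(y)=y_{ss}+2\nu y_s+G(y)-r^2y_t,\qquad G(y)=y^p-L^{p-1}y.
\end{equation}
Note that $G(L)=0$ and $G'(L)=\nu^2+\omega^2$.

Solutions with data in $X$ remain in $X$. We also recall Kaplan's bound \cite{Ka}: every global nonnegative solution satisfies
\begin{equation}\label{eq:Kaplan}
 \int_{B_R}u(x,t)\,dx\le CR^{N-m}\qquad(R>0,\ t\ge0).
\end{equation}
Indeed, the average $J$ of $u$ against the first Dirichlet eigenfunction of $B_{2R}$ satisfies $J'\ge J^p-CR^{-2}J$, so it cannot exceed $CR^{-m}$.

We use $\tau=\log t$ as a second time variable. An entire function $\phi$, real on $\R$, is called \emph{admissible} if:
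\begin{enumerate}[label=(P\arabic*)]
\item $\phi'$ is bounded on $\R$;
\item $\phi(\tau)-\tau/2\le C-3\gamma|\tau|$ on $\R$, for some $\gamma\in(0,1/6]$;
\item $\phi'(\tau+i\theta)=o(|\tau|)$ as $|\tau|\to\infty$, uniformly for bounded $\theta$.
\end{enumerate}

\begin{lemma}\label{lem:smooth}
If $a$ satisfies Assumption~\ref{ass}, there is an admissible $\phi$ with $e^{-m\phi(\log t)}/a(t)\to1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $\phi_0(\tau)=-m^{-1}\log a(e^\tau)$ for $\tau\ge0$ and $\phi_0(\tau)=\phi_0(0)+\tau$ for $\tau<0$. This function is Lipschitz and satisfies (P2). Put
\[
 \beta(\theta)=\bigl(\log\log(e^e+|\theta|)\bigr)^{1/2}\ge1,\qquad
 E(x)=\pi^{-1/2}\int_{-\infty}^xe^{-\theta^2}d\theta-\mathbf 1_{\{x>0\}},
\]
and define
\[
 \phi(\tau)=\phi_0(\tau)+\int_\R\phi_0'(\theta)E\bigl(\beta(\theta)(\tau-\theta)\bigr)\,d\theta.
\]
Since $|E(x)|\le e^{-x^2}$ and $\beta\to\infty$, the difference $\phi-\phi_0$ is bounded and tends to zero as $|\tau|\to\infty$. Moreover,
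\begin{equation}\label{eq:phiprime}
 \phi'(\tau)=\pi^{-1/2}\int_\R\phi_0'(\theta)\beta(\theta)e^{-\beta(\theta)^2(\tau-\theta)^2}d\theta,
\end{equation}
and this formula defines an entire function. Let $|\operatorname{Im}\tau|\le M$. The part of the integral where $|\operatorname{Re}\tau-\theta|\ge2M+1$ is bounded. The remaining part is $O((\log|\tau|)^{M^2+1})$ for large $|\tau|$. For real $\tau$ it is bounded, because $\beta(\theta)$ is comparable to $\beta(\tau)$ there. This proves (P1) and (P3).
\end{proof}

\section{Radial stationary solutions}\label{sec:stat}

Write $U=U_1$, so that $U_\alpha(r)=\alpha U(\alpha^{1/m}r)$. The function $Y(\sigma)=e^{m\sigma}U(e^\sigma)$ solves $Y''+2\nu Y'+G(Y)=0$. It is classical \cite{JL,QS} that $U>0$, $U'<0$ on $(0,\infty)$, and $Y(\sigma)\to L$ as $\sigma\to\infty$. The characteristic roots at $L$ are $-\nu\pm i\omega$. Hence
\begin{equation}\label{eq:Y}
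 |Y-L|+|Y'|\le Ce^{-\nu\sigma}\qquad(\sigma\ge0).
\end{equation}
In particular, $U(\rho)$ is comparable to $(1+\rho)^{-m}$, and $-\rho U'/U\to m$ as $\rho\to\infty$.

\subsection{Expansions at infinity}
Let
\[
 \cZ=\{-j_1(\nu-i\omega)-j_2(\nu+i\omega)-2j_3:\ j_1,j_2,j_3\in\mathbb N_0,\ j_1+j_2\ge1\},
\]
and put $d(z)=-\operatorname{Re}z\ge\nu$ for $z\in\cZ$. This set is closed under addition and conjugation, and $\{d<K\}$ is finite for each $K$.

For $K\ge\nu$, let $\cE_K$ consist of the smooth functions on $[0,\infty)$ of the form
\[
 \sum_{z\in\cZ,\ d(z)<K}P_z(\sigma)e^{z\sigma}+e(\sigma),
\]
where the $P_z$ are polynomials, and $e$ and all its derivatives are $O(e^{-K'\sigma})$ for every $K'<K$. The $P_z$ are uniquely determined. We have $\cE_K\cE_K\subset\cE_{K+\nu}$. Put $\cE=\bigcap_K\cE_K$.

\begin{lemma}\label{lem:exp}
We have $Y-L\in\cE$. If $n\in\mathbb N_0$, $f\in\cE$ and
\begin{equation}\label{eq:odeT}
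 \bigl[(\partial_\sigma+2n+\nu)^2+\omega^2+G'(Y)-G'(L)\bigr]T=f,
\end{equation}
then $T\in\cE$.
\end{lemma}

\begin{proof}
If $g\in\cE_K$, every solution of $[(\partial_\sigma+2n+\nu)^2+\omega^2]T=g$ belongs to $\cE_K$. Indeed, the homogeneous solutions have exponents in $\cZ$, and each term $P_ze^{z\sigma}$ has a particular solution of the same form. The remainder is treated by variation of constants, integrating from $0$ if $K\le2n+\nu$ and from $\infty$ otherwise.

By \eqref{eq:Y} and the equation, $Y-L\in\cE_\nu$. If $Y-L\in\cE_K$, Taylor's formula gives $G(Y)-G'(L)(Y-L)\in\cE_{K+\nu}$, and hence $Y-L\in\cE_{K+\nu}$. Thus $Y-L\in\cE$. For \eqref{eq:odeT}, Gronwall's inequality gives $T\in\cE_\nu$. If $T\in\cE_K$, then $(G'(Y)-G'(L))T\in\cE_{K+\nu}$, and the same induction applies.
\end{proof}

\subsection{An estimate for the linearized operator}
Let $H_1=-\Delta-pU^{p-1}$, and let $\|\cdot\|$ denote the norm of $L^2(\R^N)$. The next lemma is the key to the Carleman estimate. Its uniformity as $\mu\to0$ is essential.

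\begin{lemma}\label{lem:trace}
For every $\delta>0$ there is $C_\delta$ such that
\[
 \int_{\R^N}\frac{\psi^2}{(1+r)^{2+\nu}}\,dx\le\delta\mu\|\psi\|^2+\frac{C_\delta}\mu\|(H_1-\mu)\psi\|^2
\]
for all $\mu\in(0,1]$ and all real radial $\psi\in C_c^\infty(\R^N)$.
\end{lemma}

\begin{proof}
Suppose not. After normalization, there are $\mu_n\to\mu\in[0,1]$ and $\psi_n$ such that, with $f_n=(H_1-\mu_n)\psi_n$,
\begin{equation}\label{eq:norm}
 \int\frac{\psi_n^2}{(1+r)^{2+\nu}}\,dx=1,\qquad \mu_n\|\psi_n\|^2\le\frac1\delta,\qquad \frac{\|f_n\|^2}{\mu_n}\to0.
\end{equation}
We shall use the elementary fact that, for $c>0$, the equation $h''+(c+O(r^{-2}))h=0$ has no nonzero solution in $L^2(1,\infty)$.

If $\mu>0$, then $\psi_n$ is bounded in $H^2(\R^N)$. A weak limit $\psi$ solves $H_1\psi=\mu\psi$. It is nonzero, since the weight in \eqref{eq:norm} tends to zero at infinity. This contradicts the fact above, applied to $h=r^{(N-1)/2}\psi$.

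Let $\mu=0$. Put $g_n=r^{(N-2)/2}\psi_n$, $\tilde f_n=r^{(N-2)/2}f_n$ and $r_n=\mu_n^{-1/2}$. Then
\begin{equation}\label{eq:g}
 (r\partial_r)^2g_n+\bigl(\omega^2+e(r)+\mu_nr^2\bigr)g_n=-r^2\tilde f_n,
\end{equation}
where $|e(r)|\le Cr^{-\nu}$ for $r\ge1$, by \eqref{eq:Y}. By \eqref{eq:norm}, the functions $\xi\mapsto g_n(r_n\xi)$ are bounded in $L^2(\xi\,d\xi)$, and $\xi\mapsto r_n^2\tilde f_n(r_n\xi)$ tends to zero in that space. A subsequence of the former therefore converges in $C^1_{\rm loc}(0,\infty)$ to a solution $g\in L^2(\xi\,d\xi)$ of
\[
 (\xi\partial_\xi)^2g+(\omega^2+\xi^2)g=0.
\]
Taking $h=\xi^{1/2}g$, we find that $g=0$. Thus
\[
 E_n:=\bigl((r\partial_rg_n)^2+\omega^2g_n^2\bigr)^{1/2}
\]
satisfies $E_n(r_n)\to0$. By \eqref{eq:g},
\[
 |E_n'|\le C(r^{-1-\nu}+\mu_nr)E_n+r|\tilde f_n|\qquad(r\ge1).
\]
The coefficient of $E_n$ has bounded integral over $[1,r_n]$, and $\int_1^{r_n}r|\tilde f_n|\,dr\le Cr_n\|f_n\|\to0$. Gronwall's inequality gives $\sup_{[1,r_n]}E_n\to0$.

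Consequently, the contribution of $1\le r\le r_n$ to the first integral in \eqref{eq:norm} tends to zero. The contribution of $r\ge r_n$ is at most $r_n^{-\nu}/\delta$. Finally, $\psi_n$ is bounded in $H^2(B_2)$. Every limit solves $H_1\psi=0$ and vanishes for $1<r<2$, so it vanishes in $B_2$. The whole integral tends to zero, which contradicts \eqref{eq:norm}.
\end{proof}

\section{Approximate solutions}\label{sec:app}

In this section and the next, $\phi$ is a fixed admissible function. Put
\begin{gather*}
 \lambda=e^{\phi(\tau)},\qquad \eps=\frac\lambda{\sqrt t},\qquad \xi=\frac r{\sqrt t},\qquad \rho=\frac r\lambda,\qquad \sigma=\log\rho,\\
 W(r,t)=\lambda^{-m}U(\rho).
\end{gather*}
By (P2), $\eps\le Ce^{-3\gamma|\tau|}$. By (P1), we can fix an integer $j\ge1$ such that $\lambda\ge t^{1-j}$ for large $t$. Let $\cP$ be the algebra of polynomials in $\phi',\phi'',\dots$. By (P3) and Cauchy's estimates, its elements grow at most polynomially in every horizontal strip.

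\subsection{The inner expansion}
We look for a formal solution
\[
 u=\lambda^{-m}\sum_{n\ge0}\eps^{2n}w_n(\rho,\tau),\qquad w_0=U.
\]
At fixed $r$, we have $t\partial_t(\lambda^{-m}\eps^{2n}w)=\lambda^{-m}\eps^{2n}\Lambda_nw$, where
\[
 \Lambda_n=\partial_\tau-\phi'(\tau)(m+\rho\partial_\rho)+n(2\phi'(\tau)-1).
\]
For $n\ge1$, we therefore define $w_n$ as the regular radial solution of
\begin{equation}\label{eq:wn}
 (\Delta_\rho+pU^{p-1})w_n=\Lambda_{n-1}w_{n-1}
 -\sum_{l\ge2}\binom plU^{p-l}\sum_{\substack{n_1+\dots+n_l=n\\ n_1,\dots,n_l\ge1}}w_{n_1}\cdots w_{n_l}
\end{equation}
with $w_n(0,\tau)=0$.

Each $w_n$, $n\ge1$, is a finite sum of products $c(\tau)T(\rho)$, where $c\in\cP$, $T$ is a smooth radial function on $\R^N$, and $\rho^{m-2n}T\in\cE$ as a function of $\sigma$. This follows by induction from Lemma~\ref{lem:exp}. Indeed, after multiplication by $\rho^{m+2-2n}$, the left side of \eqref{eq:wn} is the operator in \eqref{eq:odeT} applied to $\rho^{m-2n}w_n$. The right side becomes $-\phi'Y'$ if $n=1$. For $n\ge2$ it becomes a finite sum of products of elements of $\cP$ and $\cE$, by the induction hypothesis and $m+2=mp$.

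It follows that, for large $\tau$,
\begin{equation}\label{eq:wbound}
 |w_n|+|\rho\partial_\rho w_n|+|\partial_\tau w_n|\le C\tau^C(1+\rho)^{2n}U,
 \qquad |w_1|\le C_1(1+\rho)^2U.
\end{equation}
The second bound uses (P1) and the form $w_1=\phi'(\tau)T(\rho)$.

In the variable $y=r^mu$, the formal solution is $\sum_n\xi^{2n}y_n(\sigma,\tau)$ with $y_n=\rho^{m-2n}w_n$. We have the asymptotic expansions
\begin{equation}\label{eq:yn}
 y_n-L\delta_{n0}\sim\sum_{z\in\cZ}P_{n,z}(\sigma,\tau)e^{z\sigma}\qquad(\sigma\to\infty),
\end{equation}
where $P_{n,z}$ is a polynomial in $\sigma$ with coefficients in $\cP$.

\subsection{The outer expansion}
Write $\cN(L+F)=\cL F+\widetilde G(F)$, where $\widetilde G(F)=G(L+F)-G'(L)F=\sum_{l\ge2}g_lF^l$ for small $F$. In the variables $(\xi,\tau)$,
\[
 \cL=(\xi\partial_\xi+\nu)^2+\omega^2+\xi^2\bigl(\tfrac12\xi\partial_\xi-\partial_\tau\bigr).
\]
The equation $\cL F=0$ is \eqref{eq:limit} for $\eta=r^{-m}F$. We solve it outward from $\xi=0$ in the following classes.

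For $b>0$ and $\mu\in\R$, let $\cC(b,\mu)$ consist of the functions
\[
 F(\xi,\tau)=\int_\R\hat F(\xi,\zeta)e^{(-b+i\zeta)\tau}\,d\zeta
\]
such that $\hat F$ is continuous and, for all $M,\delta>0$,
\[
 |\hat F(\xi,\zeta)|\le C_{M,\delta}\,e^{-M|\zeta|}
 \begin{cases}\xi^{\mu-\delta},&\xi\le1,\\ \xi^{-2b+\delta},&\xi\ge1.\end{cases}
\]
Taking convolutions in $\zeta$, we see that
\begin{equation}\label{eq:product}
 \cC(b_1,\mu_1)\,\cC(b_2,\mu_2)\subset\cC(b_1+b_2,\mu_1+\mu_2).
\end{equation}

\begin{lemma}\label{lem:side}
If $\mu>0$ and $f\in\cC(b,\mu)$, the equation $\cL h=f$ has a classical solution with $h,\ \xi h_\xi\in\cC(b,\mu)$. The map $f\mapsto h$ is linear and commutes with complex conjugation.
\end{lemma}

\begin{proof}
Put $\kappa=-b+i\zeta$ and $\xi_0=4(1+|\kappa|)^{1/2}$. We solve
\[
 \bigl[(\xi\partial_\xi+\nu)^2+\omega^2+\xi^2(\tfrac12\xi\partial_\xi-\kappa)\bigr]\hat h=\hat f .
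\]
Let $0<\delta<\min\{1,\mu\}$, and let $\Theta=C_{M,\delta}e^{-M|\zeta|}$ be the factor in the bound for $\hat f$. Since $M$ is arbitrary, we may lose a factor $e^{C\xi_0^2}$, with $C$ independent of $\zeta$ and $M$.

For $\xi\le1$, the function $g=\xi^\nu\hat h$ must satisfy
\[
 (\xi\partial_\xi)^2g+\omega^2g=\xi^\nu\hat f-\xi^2\bigl(\tfrac12(\xi\partial_\xi-\nu)-\kappa\bigr)g.
\]
We solve the corresponding Volterra equation from $\xi=0$. The quantity $E=|g|+|\xi g'|$ satisfies
\[
 E(\xi)\le C\Theta\xi^{\nu+\mu-\delta}+C\xi_0^2\int_0^\xi\xi'E(\xi')\,d\xi'.
\]
Hence $|\hat h|+|\xi\hat h'|\le\Theta e^{C\xi_0^2}\xi^{\mu-\delta}$ for $\xi\le1$.

On $[1,\xi_0]$, the equation gives $E'\le C\xi_0E+\Theta$ for $E=\xi_0|\hat h|+|\hat h'|$. Thus $E\le\Theta e^{C\xi_0^2}$ on this interval.

For $\xi\ge\xi_0$, the function $g=\xi^{-2\kappa}\hat h$ satisfies
\[
 g''+\Bigl(\frac\xi2+\frac{1+2\nu+4\kappa}\xi\Bigr)g'+\frac{(\nu+2\kappa)^2+\omega^2}{\xi^2}\,g=\xi^{-2-2\kappa}\hat f.
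\]
The coefficient of $g'$ has real part at least $\xi/4$. Therefore
\begin{equation}\label{eq:gprime}
 |g'|'\le-\frac\xi4|g'|+C\xi_0^4\xi^{-2}|g|+\Theta\xi^{-2+\delta}.
\end{equation}
It follows that $E=|g|+4|g'|/\xi$ satisfies $E'\le C\xi_0^4\xi^{-3}E+4\Theta\xi^{-3+\delta}$. Since $\int_{\xi_0}^\infty\xi_0^4\xi^{-3}d\xi=\xi_0^2/2$, we obtain $|g|\le\Theta e^{C\xi_0^2}$. Inserting this in \eqref{eq:gprime} gives $\xi|g'|\le\Theta e^{C\xi_0^2}$. Hence $|\hat h|+|\xi\hat h'|\le\Theta e^{C\xi_0^2}\xi^{-2b}$.

These bounds and the equation for $\hat h$ justify differentiation under the integral defining $h$. Linearity and the conjugation property are clear from the construction.
\end{proof}

For a family $(F_z)_{z\in\cZ}$, put
\[
 \cQ_z(F)=\sum_{l\ge2}g_l\sum_{z_1+\dots+z_l=z}F_{z_1}\cdots F_{z_l}.
\]
This is a finite sum, and it involves only indices $z_i$ with $d(z_i)\le d(z)-\nu$. Fix an integer $K\ge3$ and a smooth cutoff $0\le\chi\le1$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Set
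\[
 F_z^0=\chi(\xi)e^{z\sigma}\sum_{n=0}^K\xi^{2n}P_{n,z}(\sigma,\tau),\qquad b_z=2\gamma d(z).
\]

\begin{lemma}\label{lem:outer}
For $d(z)<K$ there are functions $F_z=F_z^0+h_z$ such that $F_{\bar z}=\overline{F_z}$,
\[
 \cL F_z+\cQ_z(F)=0,
\]
and
\[
 F_z,\ \xi\partial_\xi F_z\in\cC(b_z,-d(z)),\qquad
 h_z,\ \xi\partial_\xi h_z\in\cC(b_z,2K+2-d(z)).
\]
\end{lemma}

\begin{proof}
Since $\sigma=\log\xi-\log\eps$, each term $\xi^{2n}P_{n,z}e^{z\sigma}$ is a finite sum of products
\[
 \xi^{2n+z}(\log\xi)^l\,c(\tau),\qquad c=c_0\,(\log\eps)^{l'}\eps^{-z},\quad c_0\in\cP.
\]
The function $c$ is entire. By (P2) and (P3), it is $O(e^{-3\gamma d(z)|\tau|+o(|\tau|)})$ in every horizontal strip. Thus $e^{b_z\tau}c(\tau)$ decays exponentially in every such strip. Shifting the contour shows that its Fourier transform decays faster than every exponential. Hence $F_z^0$ and $\xi\partial_\xi F_z^0$ belong to $\cC(b_z,-d(z))$.

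The series $\sum\xi^{2n}y_n$ solves $\cN=0$ order by order in $\xi^2$, with $\sigma$ and $\tau$ as independent variables. Insert \eqref{eq:yn} and compare the coefficients of $e^{z\sigma}$. We find that, for $\xi\le1$, the function $\cL F_z^0+\cQ_z(F^0)$ is a finite sum of terms of the above form with $n\ge K+1$. It vanishes for $\xi\ge2$, and so it belongs to $\cC(b_z,2K+2-d(z))$.

We now argue by induction on $d(z)$. Every term of $\cQ_z(F)-\cQ_z(F^0)$ contains a factor $h_{z'}$ that has already been constructed. By \eqref{eq:product}, this difference also belongs to $\cC(b_z,2K+2-d(z))$. Lemma~\ref{lem:side} gives $h_z$ as a solution of $\cL h_z=-\cL F_z^0-\cQ_z(F)$. The symmetry under conjugation is inherited from $P_{n,\bar z}=\overline{P_{n,z}}$.
\end{proof}

\subsection{Matching}

\begin{proposition}\label{prop:app}
There is a constant $C_*$ with the following property. For every $K_0>0$ there are $T>1$ and a positive radial function $\bar u\in C^{2,1}(\R^N\times[T,\infty))$ such that $\bar u(0,t)=\lambda^{-m}$ and
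\begin{gather}
 |\cR|\le(t+r^2)^{-K_0},\qquad\text{where }\ \cR=\bar u_t-\Delta\bar u-\bar u^p,\label{eq:res}\\
 p\,|\bar u^{p-1}-W^{p-1}|\le C_*/t,\label{eq:pot}\\
 \sup_{r\ge0}\frac{|\bar u-W|+r|\bar u_r-W_r|}W\to0\qquad(t\to\infty).\label{eq:close}
\end{gather}
\end{proposition}

\begin{proof}
Take $K$ large and define
\begin{gather*}
 u_{\rm in}=\lambda^{-m}\sum_{n=0}^K\eps^{2n}w_n,\qquad
 y_{\rm out}=L+\sum_{d(z)<K}F_z,\\
 \bar u=\chi(t^\gamma\xi)\,u_{\rm in}+\bigl(1-\chi(t^\gamma\xi)\bigr)r^{-m}y_{\rm out}.
\end{gather*}
Throughout the proof, $t$ is large depending on $K$.

\smallskip\noindent\emph{Step 1: the region $\xi\le2t^{-\gamma}$.}
Here $\eps(1+\rho)=\eps+\xi\le Ct^{-\gamma}$. By \eqref{eq:wbound}, $u_{\rm in}$ satisfies \eqref{eq:close} in this region, and
\begin{equation}\label{eq:ratio}
 |u_{\rm in}/W-1|\le(C_1+1)(\eps+\xi)^2.
\end{equation}
By \eqref{eq:wn} and Taylor's formula, the error of $u_{\rm in}$ in the equation is at most
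\[
 C\lambda^{-m-2}\tau^C(\eps+\xi)^{2K}\le t^{j(m+2)-\gamma K}.
\]

\smallskip\noindent\emph{Step 2: the region $\xi\ge t^{-\gamma}$.}
Here $r\ge1$ and $\rho\ge ct^{2\gamma}$. Lemma~\ref{lem:outer}, with $\delta$ small, gives
\[
 |F_z|+|r\partial_rF_z|\le C(t+r^2)^{-\gamma d(z)/2}.
\]
Together with \eqref{eq:Y}, this proves \eqref{eq:close} for $r^{-m}y_{\rm out}$. In the Taylor expansion of $\cN(y_{\rm out})$, all monomials $F_{z_1}\cdots F_{z_l}$ with $d(z_1+\dots+z_l)<K$ cancel against the terms $\cL F_z$. Hence
\[
 |\cN(y_{\rm out})|\le C(t+r^2)^{-\gamma K/2}.
\]

For $t^{-\gamma}\le\xi\le1$, we have
\[
 y_{\rm out}-Y=\Bigl(L+\sum_{d(z)<K}P_{0,z}e^{z\sigma}-Y\Bigr)
 +\sum_{n=1}^K\xi^{2n}\sum_{d(z)<K}P_{n,z}e^{z\sigma}+\sum_{d(z)<K}h_z.
\]
The three terms are $O(t^{-\gamma K})$, $O(\xi^2\tau^C\rho^{-\nu/2})$ and $O(t^{-2\gamma\nu}\xi^{K+1})$, respectively. Each is $o(\xi^2)$. For $\xi\ge1$, the difference is $o(1)$. Thus \eqref{eq:ratio} also holds for $r^{-m}y_{\rm out}$, and hence for $\bar u$ everywhere. Since $W^{p-1}\le Ct^{-1}(\eps+\xi)^{-2}$ and $\bar u/W\to1$, we obtain \eqref{eq:pot} with $C_*$ independent of $K$.

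\smallskip\noindent\emph{Step 3: the overlap $t^{-\gamma}\le\xi\le2t^{-\gamma}$.}
Here
\[
 r^mu_{\rm in}-y_{\rm out}=\sum_{n=0}^K\xi^{2n}\Bigl(y_n-L\delta_{n0}-\sum_{d(z)<K}P_{n,z}e^{z\sigma}\Bigr)-\sum_{d(z)<K}h_z.
\]
The first sum is $O(\tau^C\rho^{1-K})$ and the second is $O(\xi^{K+1})$. The same bounds hold after applying $r\partial_r$, and both are $O(t^{-\gamma K})$. The cutoff therefore contributes $O(t^{-\gamma K})$ to $\cN(r^m\bar u)$. Choosing $K$ large in terms of $K_0$ proves \eqref{eq:res}.
\end{proof}

\section{A Carleman estimate and exact solutions}\label{sec:exact}

Put $V=pW^{p-1}$ and $H(t)=-\Delta-V$. For $k\ge1$ and $T>1$, define
\[
 \Omega=(1+r^2t^{-2j})^{N/2},\qquad
 \|v\|_k^2=\int_T^\infty\!\!\int_{\R^N}|t^k\Omega v|^2\,dx\,\frac{dt}t.
\]
The weight $\Omega$ serves to control the solution at spatial infinity. No initial condition is imposed in the next lemma.

\begin{lemma}\label{lem:inverse}
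Let $k$ be sufficiently large, and let $T$ be sufficiently large depending on $k$. There is a linear operator $\mathcal T$ on radial functions $f$ with $\|tf\|_k<\infty$ such that $v=\mathcal Tf$ is radial, solves $v_t+H(t)v=f$ in distributions on $\R^N\times(T,\infty)$, and satisfies
\[
 \|v\|_k\le3k^{-1/2}\|tf\|_k.
\]
\end{lemma}

\begin{proof}
Set $A=tH-k$. In terms of $\tilde v=t^k\Omega v$ and $\tilde f=t^{k+1}\Omega f$, the equation is
\[
 (\partial_\tau+A+B)\tilde v=\tilde f,\qquad
 B=2t\,\nabla\log\Omega\cdot\nabla-t\frac{\Omega_t}\Omega-t\,\Omega\Delta(\Omega^{-1}).
\]
Let $\psi$ be a real radial test function on $\R^N\times(\log T,\infty)$. The operator $A$ is symmetric, and $\partial_\tau A=A+k-t^2V_t$. Integration by parts in $\tau$ gives
\begin{equation}\label{eq:carl}
 \int\|-\psi_\tau+A\psi\|^2d\tau
 =\int\Bigl(\|\psi_\tau\|^2+\|A\psi\|^2+k\|\psi\|^2+\langle A\psi,\psi\rangle-\langle t^2V_t\psi,\psi\rangle\Bigr)d\tau.
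\end{equation}

Since $V=pr^{-2}Y(\sigma)^{p-1}$, (P1) and \eqref{eq:Y} imply
\[
 t^2|V_t|\le C\eps^{-2}(1+\rho)^{-2-\nu}.
\]
Choose $T$ so large that $\mu:=k\eps^2\le1$ for $t\ge T$. In the variable $x/\lambda$, the operator $H_1-\mu$ is $\lambda^2H-k\eps^2=\eps^2A$. Lemma~\ref{lem:trace} therefore gives
\[
 |\langle t^2V_t\psi,\psi\rangle|\le C\delta k\|\psi\|^2+CC_\delta k^{-1}\|A\psi\|^2.
\]
Fix $\delta$ with $C\delta=1/4$, and use $|\langle A\psi,\psi\rangle|\le\frac14\|A\psi\|^2+\|\psi\|^2$. For large $k$, \eqref{eq:carl} yields
\begin{equation}\label{eq:carl2}
 \int\|-\psi_\tau+A\psi\|^2d\tau\ge\frac12\int\bigl(\|A\psi\|^2+k\|\psi\|^2\bigr)d\tau.
\end{equation}

The formal adjoint of $B$ satisfies $\|B^*\psi\|\le C\|\psi\|+Ct^{1-j}\|\nabla\psi\|$, with $C=C(N,j)$. Also,
\[
 \|\nabla\psi\|^2\le t^{-1}\bigl(\|A\psi\|\|\psi\|+k\|\psi\|^2\bigr)+p\lambda^{-2}\|\psi\|^2.
\]
If $T\ge k$ and $\lambda\ge t^{1-j}$ for $t\ge T$, it follows that $\|B^*\psi\|^2\le C\|\psi\|^2+Ck^{-1}\|A\psi\|^2$. For large $k$, \eqref{eq:carl2} now gives
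\[
 \int\|(-\partial_\tau+A+B^*)\psi\|^2d\tau\ge\frac k9\int\|\psi\|^2d\tau.
\]

Thus the functional $(-\partial_\tau+A+B^*)\psi\mapsto\int\langle\tilde f,\psi\rangle\,d\tau$ is well defined, and its norm is at most $3k^{-1/2}\|\tilde f\|_{L^2(dx\,d\tau)}$. Let $\tilde v$ be its Riesz representative in the closure of its domain. Then $\tilde v$ is radial, depends linearly on $\tilde f$, and satisfies the required bound. It solves the equation against radial test functions, and hence against all test functions.
\end{proof}

\begin{proposition}\label{prop:exact}
For every admissible $\phi$ there are $T'>1$ and a positive classical solution of $u_t=\Delta u+u^p$ on $\R^N\times[T',\infty)$ such that $u(\cdot,t)\in X$ for $t\ge T'$ and
\[
 \sup_{x\in\R^N}|u/W-1|\to0,\qquad u(0,t)=\lambda^{-m}+O(t^{-2})\qquad(t\to\infty).
\]
\end{proposition}

\begin{proof}
Fix a large $k$ with $3k^{-1/2}(C_*+1)\le1/2$. Take $\bar u$ from Proposition~\ref{prop:app} with $K_0=k+N+2$, so that $\|t\cR\|_k<\infty$. Let $\Pi v$ be the pointwise projection of $v$ onto the interval $[-t^{-2j}\bar u,\,t^{-2j}\bar u]$, and put
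\[
 \mathcal F(v)=(p\bar u^{p-1}-V)v+(\bar u+\Pi v)^p-\bar u^p-p\bar u^{p-1}\Pi v.
\]
We have $t^{-2j}\bar u^{p-1}\le Ct^{-2}$. By \eqref{eq:pot}, for large $T$ the function $\mathcal F$ is Lipschitz in $v$ with constant $(C_*+1)/t$, and $\mathcal F(0)=0$. By Lemma~\ref{lem:inverse}, the map $v\mapsto\mathcal T(\mathcal F(v)-\cR)$ is a contraction for $\|\cdot\|_k$. Its fixed point satisfies
\[
 v_t-\Delta v=Vv+\mathcal F(v)-\cR,\qquad |Vv+\mathcal F(v)|\le t^{2j}|v|.
\]

For $t\ge T+1$, apply interior parabolic estimates on $Q=B(x,t^{-j})\times(t-t^{-2j},t]$. They give
\[
 |v(x,t)|+t^{-j}|\nabla v(x,t)|\le Ct^{j(N+2)/2}\|v\|_{L^2(Q)}+C\sup_Q|\cR|.
\]
Since $\Omega\ge ct^{-jN}(1+r)^N$, we obtain
\[
 |v|+|\nabla v|\le Ct^{C_2-k}(1+r)^{-N},
\]
where the exponent $C_2$ depends only on $N$ and $j$. On the other hand, $\bar u\ge ct^{-m/2}(1+r)^{-m}$. We may assume that $k>C_2+2j+m/2+2$. Then, for large $t$,
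\[
 |v|+r|v_r|\le t^{-2j}\bar u,\qquad |v(0,t)|\le t^{-2}.
\]
In particular, $\Pi v=v$. So $u=\bar u+v$ is a positive solution, and it is classical by parabolic regularity. It satisfies \eqref{eq:close} in place of $\bar u$.

It remains to prove monotonicity. For $r\ge\lambda$ we have $-rW_r\ge cW$, so \eqref{eq:close} gives $u_r<0$ there for large $t$. By (P1) and $\lambda^2/t\to0$, the functions
\[
 (x,t')\mapsto\lambda(t)^mu\bigl(\lambda(t)x,\,t+\lambda(t)^2t'\bigr)
\]
converge to $U(|x|)$ locally uniformly as $t\to\infty$. By Schauder estimates they converge in $C^{2,1}_{\rm loc}$. Since $U''(0)<0$ and $U'<0$ on $(0,1]$, we also have $u_r<0$ for $0<r\le\lambda$ and large $t$.
\end{proof}

\section{Exclusion of weak threshold solutions}\label{sec:weak}

In this section, $u$ is a global solution with $u_0\in X$, and $y=r^mu$. By \eqref{eq:Kaplan} and monotonicity, $y\le C$. Interior estimates then give $|y_s|+r^2|y_t|\le C$ for $r\le\sqrt t$. Define
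\[
 \cD(R,t)=\int_{-\infty}^{\log R}(y_s^2+r^4y_t^2)\,ds.
\]

\begin{lemma}\label{lem:diss}
For every $s_0\in\R$ and $t>0$,
\begin{equation}\label{eq:Gsmall}
 |G(y(s_0,t))|^2\le C\int_{s_0-1}^{s_0}(y_s^2+r^4y_t^2)\,ds.
\end{equation}
If $t_1\ge R^2$, $\ell>0$ and $I=[t_1,t_1+\ell R^2]$, then
\begin{equation}\label{eq:diss}
 \frac1{|I|}\int_I\cD(R,t)\,dt\le\frac C\ell+C\sup_{t\in I}\,(y^2+y_s^2+r^4y_t^2)\big|_{r=R}.
\end{equation}
The constants depend only on $N$ and $p$.
\end{lemma}

\begin{proof}
Test $\cN(y)=0$ against a fixed bump function of integral one supported in $(s_0-1,s_0)$, and integrate the term $y_{ss}$ by parts. Since the oscillation of $G(y)$ on this interval is at most $C\int|y_s|\,ds$, we obtain \eqref{eq:Gsmall}.

Put $\vartheta=1/(2+2\nu)$ and $\mathcal G(y)=\int_0^yG$. Multiplication of $\cN(y)=0$ by $y_s-\vartheta r^2y_t$ gives
\begin{align*}
 &2\nu y_s^2-4\nu\vartheta r^2y_sy_t+\vartheta r^4y_t^2\\
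 &\qquad=-\partial_s\bigl(\tfrac12y_s^2+\mathcal G(y)-\vartheta r^2y_sy_t\bigr)
 -\vartheta\,\partial_t\bigl(r^2(\tfrac12y_s^2-\mathcal G(y))\bigr).
\end{align*}
The left side is a positive definite form in $(y_s,r^2y_t)$, because $2\nu\vartheta<1$. Integrate over $(-\infty,\log R)\times I$. There is no contribution from $s=-\infty$, and the terms at the endpoints of $I$ are $O(R^2)$. This proves \eqref{eq:diss}.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\liminf_{t\to\infty}u(0,t)>0$, there is $R_0\ge1$ such that $y\ge1/R_0$ whenever $R_0\le r\le\sqrt t/R_0$.
\end{lemma}

\begin{proof}
Otherwise there are $r_n\to\infty$ and $t_n$ with $t_n/r_n^2\to\infty$ and $r_n^mu(r_n,t_n)\to0$. Along a subsequence, $r_n^mu(r_nx,t_n+r_n^2t)$ converges in $C^{2,1}_{\rm loc}((\R^N\setminus\{0\})\times\R)$ to a nonnegative solution. The limit vanishes at $|x|=1$, $t=0$. By the strong maximum principle, it vanishes for $t\le0$.

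We have
\[
 (\partial_t-\Delta)(r^2+t)^{-m/2}\ge m(N-m-\tfrac52)(r^2+t)^{-m/2-1},
\]
and $N-m-\frac52>0$. We can therefore fix $\delta\in(0,L)$ such that $\delta(r^2+t)^{-m/2}$ is a supersolution of the equation in \eqref{eq:F}.

For fixed $\ell$, \eqref{eq:diss} gives times $t_n'\in[t_n-(\ell+1)r_n^2,\,t_n-r_n^2]$ with $\cD(r_n,t_n')\le C/\ell+o(1)$. Take $\ell$ large. By \eqref{eq:Gsmall}, $|G(y)|<|G(\delta)|$ at time $t_n'$ for $r\le r_n$ and large $n$. Since $y\to0$ as $r\to0$, it follows that $y<\delta$ there. Moreover, $y\to0$ uniformly on $\{r=r_n\}\times[t_n',t_n]$.

Comparison with $\delta(r^2+t-t_n')^{-m/2}$ in $B_{r_n}\times(t_n',t_n]$ now gives $u(0,t_n)\le\delta r_n^{-m}\to0$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Suppose that $\tilde u_0\ge u_0$, $\tilde u_0\not\equiv u_0$, and that the corresponding solution $\tilde u$ is global. It need not be radial. The difference $D=\tilde u-u$ is positive for $t>0$, and convexity gives $D_t\ge\Delta D+pu^{p-1}D$.

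Let $s_0=\log R_0$, $M\ge1$ and $R=R_0e^M$. Put
\[
 \varphi=r^{-(N-2)/2}\sin\frac{\pi(s-s_0)}M\qquad(R_0\le r\le R),
\]
and $\varphi=0$ elsewhere. Set $J(t)=|\mathbb S^{N-1}|^{-1}\int\varphi^2\log D\,dx$. Since $\int\varphi^2D^{-1}\Delta D\ge-\int|\nabla\varphi|^2$, we have
\[
 J'\ge\int_{s_0}^{s_0+M}\Bigl(py^{p-1}-\frac{(N-2)^2}4\Bigr)\sin^2\frac{\pi(s-s_0)}M\,ds-\frac{\pi^2}{2M}.
\]
For $t\ge R_0^2R^2$, Lemma~\ref{lem:lower} gives $|y^{p-1}-L^{p-1}|\le R_0|G(y)|$ on this interval. By \eqref{eq:Gsmall} and the Cauchy--Schwarz inequality,
\[
 J'(t)\ge\frac{\omega^2M}2-\frac{\pi^2}{2M}-CR_0\bigl(M\cD(R,t)\bigr)^{1/2}.
\]
By \eqref{eq:diss}, the average of $\cD(R,\cdot)$ over long time intervals is bounded independently of $M$. For large $M$, it follows that $J(t)\to\infty$. But $\log D\le\tilde u$, so $J$ is bounded above by \eqref{eq:Kaplan}. This contradiction shows that $\tilde u$ blows up in finite time.
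\end{proof}

\section{Prescribed asymptotic behavior}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\phi$ from Lemma~\ref{lem:smooth} and $u$ from Proposition~\ref{prop:exact}. We have $W=U_{\lambda^{-m}}$ and $\lambda^{-m}/a\to1$. Since $\rho U'/U$ is bounded, $U_\alpha/U_{\alpha'}\to1$ uniformly in $r$ whenever $\alpha/\alpha'\to1$. Thus \eqref{eq:main} holds. By (A1), $a(t+T')/a(t)\to1$. Hence \eqref{eq:main} also holds for $u(\cdot,\cdot+T')$, which is the solution of \eqref{eq:F} with the positive initial datum $u(\cdot,T')\in X$.

For (i), take $a(t)=t^\kappa$, and recall that $U_\alpha\to u_*$ locally uniformly in $\R^N\setminus\{0\}$ as $\alpha\to\infty$.

For (ii), take $a(t)=\alpha e^{m/t}$. Then \eqref{eq:main} gives uniform convergence to $U_\alpha$. In the proof of Lemma~\ref{lem:smooth}, we have $\phi_0'=1$ for $\tau<0$ and $\phi_0'=e^{-\tau}$ for $\tau>0$. By \eqref{eq:phiprime}, $\phi'(\tau)\ge ce^{-\tau}$ for $\tau\ge0$. Since $\lambda^{-m}\to\alpha$, it follows that $\lambda^{-m}\ge\alpha+c/t$ for large $t$. Proposition~\ref{prop:exact} then gives $u(0,t)>\alpha$ for large $t$, so $u$ is not stationary.

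For (iii), choose $a$ with $t|a'|\le ma/4$, $\liminf a=\alpha_-$ and $\limsup a=\alpha_+$. This is possible because $\int^\infty dt/t=\infty$. Then $a(t)\ge a(1)t^{-m/4}$, so Assumption~\ref{ass} holds. The limit points of $a(t)$ fill $[\alpha_-,\alpha_+]$, and $\alpha\mapsto U_\alpha$ is continuous from $[0,\infty]$ to $C_{\rm loc}(\R^N\setminus\{0\})$. The assertion follows from \eqref{eq:main}.
\end{proof}

\end{document}
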